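\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\boldmath Far Fields of Loop Quantum Black Holes: Analytical Limits on the Polymeric Function of Sagittarius~A$^*$ and M\,87$^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The rotating self-dual loop quantum black hole differs from the Kerr black hole through the polymeric function $P$. Ray-traced images have given $P\lesssim0.2$ for Sgr\,A$^*$ and $P\lesssim0.07$ for M\,87$^*$, and the best limit from any black hole is $P<6.2\times10^{-3}$. We derive a much stronger limit under an assumption on the low-energy dynamics: far from the hole, gravity obeys Einstein's equations with ghost-free, unscreened scalar fields, matter satisfying the null energy condition, and higher-derivative corrections. We prove that $P\le\alpha_0^2(3+P+3P^2)$ for every spin, where $\alpha_0$ is the scalar coupling of ordinary matter, and we show that the inequality is sharp. The Cassini measurement then gives $P<3.8\times10^{-5}$ ($2\sigma$) for both Sgr\,A$^*$ and M\,87$^*$, so their shadows are enlarged by less than $0.008\%$. This limit needs no accretion model, spin prior, inclination or black hole mass, and it does not assume that the Sun has the same $P$. If the Sun does have the same $P$, or if the hole has no gauge charge and the scalars have no potential, then $P=0$ exactly.
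}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

General relativity agrees with experiment from the solar system \cite{Will} down to the horizons of supermassive black holes \cite{EHTM87,EHTSgr}, but it predicts singularities. Loop quantum gravity (LQG) suggests effective geometries without them. A much studied example is the self-dual black hole of Modesto \cite{Modesto}, whose rotating version was constructed by Liu et al.\ \cite{Liu20}. We call it the loop quantum black hole (LQBH). On astrophysical scales its departure from Kerr is set by one number, the polymeric function $P$.

Several observations limit $P$. The precession of the star S2 gives $P<0.043$ \cite{Yan}, and the quasi-periodic oscillations of GRO\,J1655--40 give $P<6.17\times10^{-3}$ \cite{LiuQPO}. The latter is the tightest black hole limit we know. Zhu and Wang \cite{ZhuWang} obtained $P<5.5\times10^{-6}$ by applying the self-dual metric to the Sun. That number transfers to a black hole only if $P$ is the same for all bodies. This need not be so, since a star has no horizon and some quantization schemes make the polymeric parameters depend on the mass \cite{AOS}.

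The Event Horizon Telescope (EHT) probes the black holes directly. Afrin et al.\ \cite{Afrin} found $P\lesssim0.042$ from the shadow size of Sgr\,A$^*$. Jiang et al.\ \cite{Jiang} pointed out that this comparison did not use the Newtonian gravitational constant. They ray-traced an accretion flow and, with a lower limit on the spin, obtained $P\lesssim0.2$ for Sgr\,A$^*$ and $P\lesssim0.07$ for M\,87$^*$. They also found that spin and $P$ are degenerate at the resolution of the EHT.

In this paper we ask what field could produce the enlarged ring. When $P>0$, the Keplerian and Arnowitt--Deser--Misner (ADM) masses of the LQBH differ. In a standard low-energy theory such a difference requires a scalar charge. Ordinary matter couples very weakly to scalars, so the charge must be large. But the gradient energy of a large charge would change the bending of light at second order, and the LQBH metric fixes that bending. The two requirements are compatible only for very small $P$.

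The argument builds on earlier work. Damour and Esposito-Far\`ese developed the multi-scalar framework \cite{DEF92} and found how the scalar charge of a body enters its second-order light deflection \cite{DEF96}. Energy conditions for non-minimally coupled scalars, including averaged and smeared ones, are studied in \cite{BV,FO,CEP,Fliss}. Limits on images of static black holes from energy conditions are discussed in \cite{Walia}. To our knowledge, the inequality \eqref{general} below and its consequences for $P$ are new. All calculations are analytical.

Section 2 recalls the LQBH. Section 3 states our assumptions and proves the inequalities, and Section 4 applies them to Sgr\,A$^*$ and M\,87$^*$. Section 5 summarizes the results and their caveats. We use $G_{\rm N}=c=1$ and signature $(-+++)$.

\section{The LQBH spacetime in brief}

The metric of \cite{Liu20,Jiang} is $g=e^{2\omega}\hat g$, with $e^{2\omega}=\mathscr H/\Sigma$ and
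\begin{equation}
\hat g=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\big[(k^2+a^2)d\phi-a\,dt\big]^2 .
\end{equation}
The metric functions are
\begin{equation}
k=\frac{r^2}{r+r_*},\quad \Sigma=k^2+a^2\cos^2\theta,\quad \Delta=k^2F+a^2,\quad F=\Big(1-\frac{r_+}{r}\Big)\Big(1-\frac{r_-}{r}\Big),
\end{equation}
where $r_-=P^2r_+$, $r_*=Pr_+$ and $0\le P<1$. As in \cite{Jiang}, we drop the minimal area $a_0$. It changes the metric at relative order $r^{-4}$, so it does not affect Theorems~\ref{far} and~\ref{neutral}.

We use $k$ as the radial coordinate and take tensor components in the Cartesian coordinates built from $(k,\theta,\phi)$. The symbol $O_j(k^{-p})$ denotes a quantity whose $n$th derivatives are $O(k^{-p-n})$ for $n\le j$. The construction of the rotating metric fixes $\mathscr H$ only at $a=0$, where it equals $r^2$. We allow any smooth, positive, time-independent $\mathscr H=r^2+O_2(1)$. This includes $r^2$, used in \cite{Afrin}, and $r^2+a^2\cos^2\theta$.

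Define $m=(r_++r_-)/2$ and $Q^2=2mr_*+r_*^2$. Since $1/k=1/r+r_*/r^2$, we have the exact identities
\begin{equation}\label{ident}
F=1-\frac{2m}{k}+\frac{Q^2}{r^2},\qquad k'=1-\frac{r_*^2}{(r+r_*)^2},
\end{equation}
where a prime means $d/dr$. Let $g_{\rm K}(m,a)$ be the Kerr metric with Boyer--Lindquist radius $k$. By \eqref{ident}, the far field has the form
\begin{equation}\label{normal}
\hat g=g_{\rm K}(m,a)-\frac{c_1}{k^2}dt^2-\frac{c_1+c_2}{k^2}dk^2+O_2(k^{-3}),\qquad \omega=\frac{\sigma}{k}+O_2(k^{-2}),
\end{equation}
with
\begin{equation}\label{coeff}
\sigma=r_*,\qquad c_1=Q^2,\qquad c_2=-2r_*^2 .
\end{equation}

The mass measured by stellar orbits is $M=m-\sigma=r_+(1-P)^2/2$. The ADM mass is $m+\sigma=r_+(1+P)^2/2$. Their ratio is the rescaling of the gravitational constant emphasized in \cite{Jiang}. We will also need
\begin{equation}\label{D}
\mathcal D\equiv3c_1+c_2=r_+^2\,P\,(3+P+3P^2).
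\end{equation}
The point to notice is that $\sigma^2$ is of order $P^2$, while $\mathcal D$ is of order $P$.

\section{Analytical study of the null energy around an LQBH}

\subsection{Field equations and setup}

Let matter and light couple to $g=A^2(\varphi)\tilde g$, where $\varphi^I$ are any number of light scalar fields. Let $\tilde g$ obey
\begin{equation}\label{field}
\tilde R_{\mu\nu}=2G_{IJ}(\varphi)\,\partial_\mu\varphi^I\partial_\nu\varphi^J+2V(\varphi)\tilde g_{\mu\nu}+8\pi\Big(T_{\mu\nu}-\tfrac12T\tilde g_{\mu\nu}\Big)+E_{\mu\nu}.
\end{equation}
The smooth functions $A>0$, $G_{IJ}$ and $V$ are arbitrary. The tensor $T_{\mu\nu}$ includes any gauge fields, visible or hidden, and $E_{\mu\nu}$ collects the higher-derivative corrections. The scalar coupling of matter is
\begin{equation}
\alpha^2(\varphi)=G^{IJ}\,\partial_I\ln A\;\partial_J\ln A .
\end{equation}
We make three assumptions.
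\begin{itemize}
\item[(A1)] $G_{IJ}$ is positive definite, and $T_{\mu\nu}l^\mu l^\nu\ge0$ for null $l$.
\item[(A2)] As $k\to\infty$, $\varphi\to\varphi_\infty$ and $k^4E_{\mu\nu}\to0$ uniformly. We set $A(\varphi_\infty)=1$ and $\alpha_0=\alpha(\varphi_\infty)$, and we take $\alpha_0<1$.
\item[(A3)] In the solar system the scalars have the background value $\varphi_\infty$ and are long-ranged and unscreened. The Eddington parameter then has its standard value \cite{DEF92},
\begin{equation}\label{gamma}
\gamma_\odot=\frac{1-\alpha_0^2}{1+\alpha_0^2}.
\end{equation}
\end{itemize}
This is the usual form of a Lorentz-invariant, ghost-free effective theory with one massless graviton and universal coupling to matter. The condition on $E_{\mu\nu}$ is mild. For example, a scalar--Gauss--Bonnet term contributes $O(k^{-6})$ when the fields fall off as $1/k$.

We do not impose the null energy condition on the physical metric $g$, which violates it for every $P>0$. We assume nothing about the region where the singularity is resolved. Assumption (A3) is used only to put in numbers.

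\subsection{An inequality along light rays}

\begin{lemma}\label{lem}
Let $g=e^{2\omega}\hat g$ satisfy \eqref{field} and (A1). Take a segment of a null geodesic of $\hat g$, with tangent $l$ and affine parameter $\lambda$, on which $\alpha\le\bar\alpha$ for a constant $0<\bar\alpha<1$. Put $\varepsilon=|E_{\mu\nu}l^\mu l^\nu|$ and $\hat R_{ll}=\hat R_{\mu\nu}l^\mu l^\nu$. Then every smooth function $h$ that vanishes at both ends satisfies
\begin{equation}\label{smear}
\int\Big[\tfrac12h^2(\hat R_{ll}+\varepsilon)+\frac{(\dot h+h\dot\omega)^2}{1-\bar\alpha^2}-\dot h^2\Big]d\lambda\ge0,
\end{equation}
where a dot means $d/d\lambda$.
\end{lemma}

\begin{proof}
Write $\psi=\ln A$ and $\chi=\omega-\psi$, so that $\tilde g=e^{2\chi}\hat g$. The conformal transformation of the Ricci tensor gives $\tilde R_{ll}=\hat R_{ll}-2\ddot\chi+2\dot\chi^2$. The Cauchy--Schwarz inequality gives $\dot\psi^2\le\bar\alpha^2G_{IJ}\dot\varphi^I\dot\varphi^J$. Contracting \eqref{field} with $l^\mu l^\nu$ removes the terms proportional to $\tilde g_{\mu\nu}$, and we obtain
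\[
\tfrac12(\hat R_{ll}+\varepsilon)-\ddot\chi+\dot\chi^2-\dot\psi^2/\bar\alpha^2\ge0 .
\]
Multiply by $h^2$ and integrate the second term by parts. With $y=\dot h+h\dot\omega$ and $z=h\dot\psi$, the last three terms become $(y-z)^2-z^2/\bar\alpha^2-\dot h^2$. The maximum of $(y-z)^2-z^2/\bar\alpha^2$ over $z$ is $y^2/(1-\bar\alpha^2)$.
\end{proof}

The scalar fields have dropped out of \eqref{smear}, so we never need to know their profile. They need not be stationary or symmetric.

\subsection{Limit from the far field}

\begin{theorem}\label{far}
Let a metric with far field \eqref{normal} satisfy \eqref{field}, (A1) and (A2) at large $k$. Then
\begin{equation}\label{general}
\sigma^2\le\alpha_0^2\,(3c_1+c_2).
\end{equation}
In particular, an LQBH of any mass and spin obeys
\begin{equation}\label{main}
P\le\alpha_0^2\,(3+P+3P^2).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\bar\alpha\in(\alpha_0,1)$. Take a null geodesic of $\hat g$ that is tangent to the sphere $k=b$ at $\lambda=0$. Appendix~\ref{rays} shows that, for large $b$, it is complete and
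\begin{equation}\label{straight}
k=\sqrt{b^2+\lambda^2}\,\big[1+O(1/b)\big],\qquad \cos\vartheta=\frac{\lambda}{\sqrt{b^2+\lambda^2}}+O(1/b)
\end{equation}
uniformly in $\lambda$. Here $\vartheta$ is the angle between the ray and the radial direction. By (A2), $\alpha\le\bar\alpha$ along the whole ray when $b$ is large.

In Lemma~\ref{lem}, choose $h=\zeta(\lambda/L)\,e^{-\omega/\bar\alpha^2}$, where $\zeta$ is a smooth cutoff equal to one near the origin. The terms containing derivatives of $\zeta$ are $O(1/L)$. In the remaining terms $\dot h=-h\dot\omega/\bar\alpha^2$, so that
\[
\frac{(\dot h+h\dot\omega)^2}{1-\bar\alpha^2}-\dot h^2=-\frac{h^2\dot\omega^2}{\bar\alpha^2}.
\]
Letting $L\to\infty$ gives
\begin{equation}\label{weighted}
\int_{-\infty}^{\infty}e^{-2\omega/\bar\alpha^2}\Big[\tfrac12(\hat R_{ll}+\varepsilon)-\frac{\dot\omega^2}{\bar\alpha^2}\Big]d\lambda\ge0 .
\end{equation}

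From Appendix~\ref{curv} and \eqref{normal},
\[
\tfrac12\hat R_{ll}=\frac{c_1\sin^2\vartheta+c_2\cos^2\vartheta+O(1/b)}{k^4},\qquad
\dot\omega^2=\frac{\sigma^2\cos^2\vartheta+O(1/b)}{k^4}.
\]
The integrals we need are
\[
\int_{-\infty}^{\infty}\frac{b^2\,d\lambda}{(b^2+\lambda^2)^3}=\frac{3\pi}{8b^3},\qquad
\int_{-\infty}^{\infty}\frac{\lambda^2\,d\lambda}{(b^2+\lambda^2)^3}=\frac{\pi}{8b^3}.
\]
As $b\to\infty$, the weight in \eqref{weighted} tends to one uniformly, and $\int\varepsilon\,d\lambda=o(b^{-3})$. Multiplying \eqref{weighted} by $8b^3/\pi$ and taking the limit gives $3c_1+c_2\ge\sigma^2/\bar\alpha^2$. Now let $\bar\alpha\downarrow\alpha_0$ to get \eqref{general}. Equation \eqref{main} follows from \eqref{coeff} and \eqref{D}.
\end{proof}

The inequality cannot be improved under these assumptions. For every $0<P<1$, Appendix~\ref{sharp} constructs a one-scalar theory that has the far zone of the static LQBH as an exact solution, with equality in \eqref{main}.

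\subsection{Limit from the imaged region}

One might trust the LQBH metric only near the hole, where the ring is formed. A limit of the same size holds there, provided the coupling is bounded in that region. Write $x=r+r_*$ and $\kappa=\bar\alpha^2/(1-\bar\alpha^2)$.

\begin{theorem}\label{near}
Let $r_++r_*\le x_1<x_2$. Suppose that, in a neighbourhood of the equatorial annulus $x_1<x<x_2$, the metric is that of an LQBH with $\mathscr H=r^2$ on the equator. Suppose also that \eqref{field} and (A1) hold there, with $E_{\mu\nu}=0$ and $\alpha\le\bar\alpha<1$. Then, for every spin,
\begin{equation}\label{local}
r_*\le\frac{\pi^2\kappa}{4}\,\frac{x_1x_2(x_1+x_2)}{(x_2-x_1)^2}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem} with $g$ itself in place of $\hat g$, so that $\omega=0$. It becomes
\[
\int\big(\tfrac12h^2R_{ll}+\kappa\dot h^2\big)\,d\lambda\ge0.
\]
Along an equatorial principal null ray, $\dot r=r^2/x^2\le1$ and $R_{ll}=-2\ddot r/r$ for every $a$ (Appendix~\ref{rays}). Hence $\frac12R_{ll}\,d\lambda=-2r_*\,dx/x^3$ and $\dot h^2d\lambda\le h_x^2\,dx$. This gives
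\[
2r_*\int h^2x^{-3}dx\le\kappa\int h_x^2\,dx.
\]
Substitute $u=1/x$ and $h=xf(u)$. The boundary term $f^2/u$ vanishes at both ends, and we find
\[
2r_*\int_{u_2}^{u_1}\frac{f^2}{u}\,du\le\kappa\int_{u_2}^{u_1}f_u^2\,du,\qquad u_i=1/x_i .
\]
Take $f=\sin[\pi(u-u_2)/(u_1-u_2)]$. The right side equals $\kappa\pi^2(u_1-u_2)^{-2}\int f^2du$. The weight $f^2$ is symmetric about the midpoint, so Jensen's inequality bounds the left side below by $4r_*(u_1+u_2)^{-1}\int f^2du$. This is \eqref{local}. If $x_1$ lies on the horizon, we apply the argument to slightly larger $x_1$ and take the limit.
\end{proof}

For $x_1=r_++r_*$ and $x_2=10x_1$, which is roughly $2M<r<20M$, the result is
\begin{equation}\label{shell}
\frac{P}{1+P}\le3.351\,\kappa .
\end{equation}

\section{Constraints on Sgr\,A$^*$ and M\,87$^*$}

\subsection{Upper limit on the polymeric function}

Since $P^2\le P$, equation \eqref{main} implies $P\le\alpha_0^2(3+4P)$. With \eqref{gamma} this becomes, for $\gamma_\odot>3/5$,
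\begin{equation}
P\le\frac{3(1-\gamma_\odot)}{5\gamma_\odot-3}.
\end{equation}
The Cassini experiment measured $\gamma_\odot-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini}. At two standard deviations, $1-\gamma_\odot\le2.5\times10^{-5}$. Therefore
\begin{equation}\label{number}
P<3.8\times10^{-5}\qquad\text{for Sgr\,A$^*$ and for M\,87$^*$}.
\end{equation}
A Bayesian treatment with a flat prior on $\gamma_\odot\le1$ gives instead $1-\gamma_\odot<3.4\times10^{-5}$ and $P<5.2\times10^{-5}$ at 95\% credibility. If $\alpha\le\alpha_0$ near the hole, as for a constant coupling, then \eqref{shell} gives $P<4.2\times10^{-5}$ at $2\sigma$ from the imaged region alone.

Table~\ref{tab} compares these limits with earlier ones. The values allowed by the images are far outside \eqref{number}. For instance, $P=0.07$ would require $\gamma_\odot<0.96$, and $P=0.2$ would require $\gamma_\odot<0.89$.

\begin{table}[t]
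\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Object & Limit on $P$ & Main assumption & Source\\ \midrule
Sgr\,A$^*$ & $0.2$ & accretion model, spin prior & \cite{Jiang}\\
M\,87$^*$ & $0.07$ & accretion model, spin prior & \cite{Jiang}\\
Sgr\,A$^*$ & $0.043$ & orbit model for S2 & \cite{Yan}\\
GRO\,J1655--40 & $6.17\times10^{-3}$ & relativistic precession model & \cite{LiuQPO}\\
Any black hole & $3.8\times10^{-5}$ & (A1)--(A3) & Theorem~\ref{far}\\
Any black hole & $0$ & no gauge charge or potential in \eqref{field} & Theorem~\ref{neutral}\\ \midrule
All bodies & $5.5\times10^{-6}$ & same $P$ for the Sun & \cite{ZhuWang}\\
All bodies & $0$ & same $P$ for the Sun, (A1)--(A3) & Section~\ref{zero}\\ \bottomrule
\end{tabular}
\caption{Limits on the polymeric function. The rows rest on different assumptions.}
\label{tab}
\end{table}

\subsection{Cases in which the polymeric function vanishes}\label{zero}

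Suppose first that $P$ is universal, so that the self-dual metric also describes the exterior of the Sun. The Eddington parameter is the ratio of the ADM mass to the Keplerian mass, so $\gamma_\odot=(1+P)^2/(1-P)^2\ge1$. The well-known formula \eqref{gamma} gives $\gamma_\odot\le1$. Hence $P=0$.

Under our assumptions, a nonzero $P$ can therefore only be a property of particular bodies. That is the case which \cite{ZhuWang} leaves open and Theorem~\ref{far} covers. In the most commonly studied theories it is excluded as well.

\begin{theorem}\label{neutral}
Let an LQBH of any spin satisfy \eqref{field} at large $k$, with $V=0$, $T_{\mu\nu}=0$ and $E_{\mu\nu}=o(k^{-5})$. Let the scalars be stationary, with $\varphi^I=\varphi^I_\infty+q^I/k+O_2(k^{-2})$ for constants $q^I$. Then $P=0$.
\end{theorem}

\begin{proof}
Write $S=\frac12(R^\theta{}_\theta+R^\phi{}_\phi)$. Time derivatives of $\varphi$ vanish, and its tangential derivatives are $O(k^{-3})$. So \eqref{field} gives $\tilde R^t{}_t=o(k^{-5})$ and $\tilde S=o(k^{-5})$.

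As before, $\tilde g=e^{2\chi}\hat g$, and now $\chi=c/k+O_2(k^{-2})$ for a constant $c$. The full transformation law is
\begin{equation}\label{conf}
\tilde R_{\mu\nu}=\hat R_{\mu\nu}-2\hat\nabla_\mu\hat\nabla_\nu\chi+2\partial_\mu\chi\partial_\nu\chi-\big[\hat\Box\chi+2(\hat\nabla\chi)^2\big]\hat g_{\mu\nu}.
\end{equation}
It gives $\tilde S=2c/k^3+O(k^{-4})$, so $c=0$.

Up to $O(k^{-6})$ we may now drop the terms quadratic in $\chi$ and evaluate its derivatives in the Schwarzschild metric of mass $m$. Average over spheres, which removes the angular Laplacian of $\chi$. Let $\bar\chi$ be the average, and put $W=k^3(k-2m)\,d\bar\chi/dk$. The equations for $\tilde S$ and for $\tilde S-\tilde R^t{}_t$ become
\begin{equation}\label{two}
\frac{dW}{dk}=k^4\hat S+o(k^{-1}),\qquad
\frac{2(k-3m)}{k-2m}\,W=k^5\big(\hat S-\hat R^t{}_t\big)+o(1).
\end{equation}
Appendix~\ref{curv} shows that, for every spin,
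\begin{equation}\label{fifth}
\hat S=\frac{Q^2}{k^4}-\frac{4mr_*^2}{k^5}+O(k^{-6}),\qquad \hat R^t{}_t=-\frac{Q^2}{k^4}+O(k^{-5}).
\end{equation}
The first equation in \eqref{two} then gives $W=Q^2k-4mr_*^2\ln k+o(\ln k)$. The second gives $W=Q^2k+O(1)$. These agree only if $r_*=0$.
\end{proof}

Theorem~\ref{neutral} needs neither the positivity of $G_{IJ}$ nor any measurement. It does rely on a term of order $P^2/k^3$ in the metric. Theorem~\ref{far} is more robust, because it is unchanged by any modification of the metric at that order.

\subsection{Enlargement of the shadow}

By \eqref{ident}, $\Delta\ge\Delta_{\rm K}\equiv k^2-2mk+a^2$. It follows that, at every inclination, the LQBH shadow lies inside the shadow of the Kerr metric $g_{\rm K}(m,a)$ (Appendix~\ref{rays}). The latter is the shadow of a Kerr black hole with the Keplerian mass $M$ and dimensionless spin $a/m$, magnified by the factor
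\begin{equation}
\frac mM=1+\frac{2P}{(1-P)^2}<1+7.7\times10^{-5}.
\end{equation}
For diameters of about $52$ and $42\,\mu$as \cite{EHTSgr,EHTM87}, the enlargement is at most about $0.004\,\mu$as for Sgr\,A$^*$ and $0.003\,\mu$as for M\,87$^*$. The quoted uncertainties of the ring diameters are $2.3$ and $3\,\mu$as. Under our assumptions, $P$ is therefore far too small to bias a spin inferred from the shadow size.

\section{Summary and discussion}

We have limited the polymeric function by requiring that the LQBH solve a ghost-free low-energy theory. The results are as follows.
\begin{enumerate}
\item For every mass and spin, $P\le\alpha_0^2(3+P+3P^2)$, and the inequality is sharp.
\item With the Cassini measurement, $P<3.8\times10^{-5}$ at $2\sigma$. This is about 5000 times below the limit of \cite{Jiang} for Sgr\,A$^*$, 1800 times below its limit for M\,87$^*$, and 160 times below the best black hole limit \cite{LiuQPO}.
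\item If the coupling does not grow near the hole, a similar limit follows from the region between about $2M$ and $20M$ alone.
\item $P$ vanishes if it is the same for the Sun, or if the hole has no gauge charge and the scalars have no potential.
\item The inequality \eqref{general} is not tied to one quantization scheme. Appendix~\ref{holo} applies it to a second loop quantum black hole.
\end{enumerate}

There are caveats. Our limits replace assumptions about the accretion flow by assumptions about the field equations. It has not been shown that LQG has a low-energy limit of the form \eqref{field}. Theories with light ghosts, Lorentz-violating backgrounds, long-range nonlocality or screening are not covered. For those theories we have no improvement on the limits from images and orbits.

The number in \eqref{number} is larger than the $5.5\times10^{-6}$ of \cite{ZhuWang}. The gain is that it applies to black holes without assuming a universal $P$. Finally, \eqref{general} gives no limit on models with $\sigma=0$ and $\mathcal D\ge0$.

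These caveats also say what a detection would mean. If a future image showed an LQBH with $P$ above $10^{-4}$, at least one of our assumptions on low-energy gravity would have to fail.

\appendix

\section{Curvature in the far zone}\label{curv}

For a static metric $-Fdt^2+dr^2/F+k(r)^2d\Omega^2$,
\begin{equation}\label{ricci}
R^t{}_t=-\frac{(k^2F')'}{2k^2},\qquad R^\theta{}_\theta=\frac{1-(Fkk')'}{k^2},\qquad R^r{}_r-R^t{}_t=-\frac{2Fk''}{k}.
\end{equation}

The Kerr metric is Ricci flat and differs from the flat metric by $O_2(k^{-1})$. So, up to $O(k^{-5})$, the Ricci tensor of $\hat g$ in \eqref{normal} is the flat-space linearized Ricci tensor of the two $k^{-2}$ terms. It does not depend on $m$ or $a$. We can evaluate it from \eqref{ricci} with $F=1+c_1/k^2$ and $k'=1+c_2/(2k^2)$. Up to $O(k^{-5})$,
\[
\hat R^t{}_t=-\frac{c_1}{k^4},\qquad \hat R^\theta{}_\theta=\hat R^\phi{}_\phi=\frac{c_1}{k^4},\qquad \hat R^k{}_k-\hat R^t{}_t=\frac{2c_2}{k^4},
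\]
and the other components vanish. For a null vector with $l^t=1$, this gives $\hat R_{ll}=2(c_1\sin^2\vartheta+c_2\cos^2\vartheta)/k^4+O(k^{-5})$.

Theorem~\ref{neutral} needs one more order for the LQBH. From \eqref{ident},
\[
\hat g-g_{\rm K}=-\frac{Q^2k^2}{r^2\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\Sigma\Big(\frac{1}{\Delta k'^2}-\frac{1}{\Delta_{\rm K}}\Big)dk^2 .
\]
This difference is $O_2(k^{-2})$. It is the sum of its value at $a=0$, a $dt\,d\phi$ term of size $k^{-3}$, and a remainder $O_2(k^{-4})$. Moreover, Kerr differs from Schwarzschild by $O_2(k^{-2})$.

Up to $O(k^{-6})$, the spin therefore enters the Ricci tensor only through the flat-space linearized Ricci tensor of the $dt\,d\phi$ term. That term is time independent, so it produces only time--space components. Hence $\hat S$ and $\hat R^t{}_t$ take their static values to this order.

In the static case,
\[
kk'=r\Big[1-\frac{r_*}{r}+\frac{2r_*^3}{r^3}+O(r^{-4})\Big],\qquad F=1-\frac{2m}{r}+\frac{r_*^2}{r^2}.
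\]
Thus $1-(Fkk')'=Q^2/r^2+2r_*^3/r^3+O(r^{-4})$. Substituting $1/r=1/k-r_*/k^2+O(k^{-3})$ and using $2r_*^3-2r_*Q^2=-4mr_*^2$ gives \eqref{fifth}.

\section{Light rays in the LQBH}\label{rays}

\paragraph{Distant rays.}
Start a null geodesic of $\hat g$ at $k=b$, with a spatial tangent that is a Euclidean unit vector orthogonal to the position vector. Then $l^t=1+O(1/b)$. The Christoffel symbols are $O(k^{-2})$. As long as $k\ge\frac12\sqrt{b^2+\lambda^2}$ and the components of $l$ are at most 2 in size, the geodesic equation shows that $l$ changes by $O(1/b)$ in total. The position then differs from the straight line by $O(|\lambda|/b)$. For large $b$, both conditions therefore persist for all $\lambda$, and \eqref{straight} follows.

\paragraph{Principal rays.}
Since $\Delta>0$ for $r>r_+$, we may introduce $d\bar t=dt-(k^2+a^2)dr/\Delta$ and $d\bar\phi=d\phi-a\,dr/\Delta$. In these coordinates, the vector $n=\partial_r$ is null, and its $\hat g$-dual is $n^\flat=-d\bar t+a\sin^2\theta\,d\bar\phi$. We have
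\[
dn^\flat=2a\sin\theta\cos\theta\,d\theta\wedge d\bar\phi .
\]
This form is annihilated by $n$, so $n$ is an affinely parametrized geodesic field of $\hat g$. It vanishes on the equator, so the congruence has no twist there.

The vectors $\partial_\theta$ and $\partial_{\bar\phi}+a\sin^2\theta\,\partial_{\bar t}$ commute with $n$, and they are orthogonal to $n$ and to each other. Their lengths in $g$ are $\sqrt{\mathscr H}$ and $\sqrt{\mathscr H}\sin\theta$. So the congruence has no shear, and its area is proportional to $\mathscr H$.

On the equator, $\mathscr H=r^2$ and the affine parameter of $g$ obeys $d\lambda=e^{2\omega}dr=(x^2/r^2)\,dr$. The Raychaudhuri equation then reads $R_{ll}=-2\ddot r/r$.

\paragraph{The shadow.}
Null geodesics separate \cite{Liu20}. With unit energy, angular momentum $\xi$ and separation constant $K\ge0$, they obey in $\hat g$
\[
(\Sigma\dot r)^2=\mathcal R=(k^2+a^2-a\xi)^2-K\Delta,\qquad (\Sigma\dot\theta)^2=K-\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2 .
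\]
The angular equation is that of Kerr, so a point on a distant screen has the same $(\xi,K)$ in both spacetimes. The point is in the shadow when $\mathcal R>0$ everywhere outside the horizon.

Since $\Delta\ge\Delta_{\rm K}$, the existence of an LQBH horizon implies $|a|\le m$, and that horizon lies at a value of $k$ no larger than the Kerr one. Also $\mathcal R\le\mathcal R_{\rm K}$, the Kerr potential at the same $k$. A ray without a turning point in the LQBH therefore has none in $g_{\rm K}(m,a)$.

\section{A theory that attains the limit}\label{sharp}

Take $a=0$ and $0<P<1$. We look for $\tilde g=e^{2\chi(r)}\hat g$ with $\tilde R^\theta{}_\theta=\tilde R^t{}_t$. By \eqref{conf}, this condition is
\[
\chi'=\frac{\hat R^\theta{}_\theta-\hat R^t{}_t}{2Fk'/k-F'}=\frac{Q^2}{r^3}+O(r^{-4}).
\]
The right side is rational in $r$. The solution that vanishes at infinity is analytic in $1/r$ and starts as $-Q^2/(2r^2)$.

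Equations \eqref{conf} and \eqref{ricci} also give $\tilde R^r{}_r-\tilde R^t{}_t=2\tilde g^{rr}(-k''/k-\chi''+\chi'^2)$. Define a scalar field by
\[
\varphi'^2=-\frac{k''}{k}-\chi''+\chi'^2=\frac{3Q^2-2r_*^2}{r^4}+O(r^{-5}).
\]
The leading coefficient is $\mathcal D>0$. So we can choose $\varphi=\sqrt{\mathcal D}/r+\dots$, which is analytic and invertible in $1/r$ near infinity.

Now set $V=\frac12\tilde R^t{}_t$ and $\ln A=\omega-\chi$, regarded as analytic functions of $\varphi$. By construction, $g=A^2\tilde g$ and
\[
\tilde R_{\mu\nu}=2\partial_\mu\varphi\,\partial_\nu\varphi+2V\tilde g_{\mu\nu}.
\]
Because $\varphi'\ne0$, the Bianchi identity gives $\tilde\Box\varphi=dV/d\varphi$. We have thus solved, at large $r$, all the field equations of the action
\[
\frac{1}{16\pi}\int\sqrt{-\tilde g}\,\big[\tilde R-2(\partial\varphi)^2-4V(\varphi)\big]\,d^4x .
\]

At order $r^{-4}$, $\tilde R^\theta{}_\theta$ is proportional to $Q^2-Q^2=0$. Hence $V=O(\varphi^5)$ and the scalar is massless. Since $\ln A=r_*/r+O(r^{-2})$, its coupling is $\alpha_0^2=r_*^2/\mathcal D$. This is equality in \eqref{main}. The construction covers the far zone, which is the only region used in Theorem~\ref{far}. We do not claim that it extends to the horizon.

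\section{Another quantization scheme}\label{holo}

The holonomy-corrected black hole of \cite{ABV} has the exterior metric
\[
g=-\Big(1-\frac{2M}{r}\Big)dt^2+\frac{dr^2}{(1-2M/r)(1-\ell/r)}+r^2d\Omega^2 ,
\]
where $\ell\ge0$ is the minimal radius. Put $\sigma=\ell/4$, $k=r-\sigma$ and $e^\omega=r/k$. Then
\[
-\hat g_{tt}=1-\frac{2(M+\sigma)}{k}+\frac{6M\sigma+3\sigma^2}{k^2}+O(k^{-3}),\qquad
-\hat g_{tt}\hat g_{kk}=1+\frac{6\sigma^2}{k^2}+O(k^{-3}).
\]
This is \eqref{normal} with $c_1=6M\sigma+3\sigma^2$ and $c_2=-6\sigma^2$. If this geometry solves a theory obeying (A1)--(A3), Theorem~\ref{far} gives $\sigma\le\alpha_0^2(18M+3\sigma)$. With the Cassini limit at $2\sigma$,
\[
\frac{\ell}{M}\le\frac{72\alpha_0^2}{1-3\alpha_0^2}<9.1\times10^{-4}.
\]

\end{document}
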